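\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{assertion}[lemma]{Assertion}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{From Chebyshev's divergence assertion to the Deep Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be the nontrivial character modulo $4$. In 1853, Chebyshev asserted that, for a decreasing function $f$, the series
$$-\sum_p\chi(p)f(p)=f(3)-f(5)+f(7)+f(11)-f(13)-\cdots$$
cannot converge unless the limit of $\sqrt{x}f(x)$ is zero. We prove this when $f$ is convex, and when the limit is finite and is approached with error $o((\log x)^{-4})$. On the other hand, we construct a smooth decreasing $f$ with $\sqrt{x}f(x)\to\infty$ whose partial sums converge outside a set of finite logarithmic measure. We do not decide the assertion for ordinary convergence and arbitrary decreasing $f$, but we show that it is equivalent to the failure of the Deep Riemann Hypothesis for $L(s,\chi)$.
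\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be the nontrivial Dirichlet character modulo $4$, and let $L(s)=L(s,\chi)$. We write
\begin{equation}
D(x)=\pi(x;4,3)-\pi(x;4,1)=-\sum_{p\leq x}\chi(p),\qquad \psi(x)=\sum_{n\leq x}\chi(n)\Lambda(n).
\end{equation}
By a \emph{decreasing function} we mean a positive, non-increasing function $f$ on $[2,\infty)$. To such a function we attach the series
\begin{equation}
\label{series}
f(3)-f(5)+f(7)+f(11)-f(13)-f(17)+\cdots,
\end{equation}
whose partial sums are $S_f(x)=-\sum_{p\leq x}\chi(p)f(p)$.\\

In a letter to Fuss from 1853, Chebyshev \cite{Chebyshev} stated three results about these quantities, without proofs. The first is that $D(x)\log x/\sqrt{x}$ comes arbitrarily close to $1$ for arbitrarily large $x$. This was proved by Phragm\'en \cite{Phragmen}. The second is that
\begin{equation}
\label{second}
-\sum_p\chi(p)e^{-cp}\to+\infty\qquad\text{as }c\to0^+.
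\end{equation}
Hardy and Littlewood \cite{HL} and Landau \cite{Landau} showed that \eqref{second} is equivalent to the Riemann hypothesis for $L(s)$. That hypothesis was proved in November 2026 by Alp\"oge, working with Claude \cite{Alpoge}, so \eqref{second} is now a theorem.\\

The third statement is that the series \eqref{series} cannot converge unless the limit of $\sqrt{x}f(x)$ is zero. As far as we know, it has been neither proved nor disproved. The letter takes the existence of the limit for granted, and we do the same, allowing the value $+\infty$. (See Remark \ref{literal} for the reading in which no limit is assumed.) The statement is plausible because the squares of primes give $D(x)$ a bias of size $\sqrt{x}/\log x$, which should contribute about
\begin{equation}
\label{bias}
\frac12\int_3^x\frac{f(u)}{\sqrt{u}\log u}\,du
\end{equation}
to $S_f(x)$. This quantity is unbounded if $\sqrt{x}f(x)$ stays away from zero.\\

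A conjecture of quite different origin concerns the partial Euler products
\begin{equation}
\label{product}
P(x)=\prod_{p\leq x}\left(1-\frac{\chi(p)}{\sqrt p}\right)^{-1}.
\end{equation}
The Deep Riemann Hypothesis (DRH for short) of Kimura, Koyama and Kurokawa \cite{KKK} predicts that $P(x)$ tends to a nonzero limit. It is the analogue for $L(s)$ of the product formula of Birch and Swinnerton-Dyer. Extending work of Goldfeld \cite{Goldfeld}, Conrad \cite{Conrad} showed that the limit must then be $\sqrt2\,L(1/2)$, and that its existence amounts to the estimate
\begin{equation}
\psi(x)=o(\sqrt{x}\log x).
\end{equation}
The Riemann hypothesis is only known to give $\psi(x)\ll\sqrt{x}(\log x)^2$. The analogue of a conjecture of Montgomery \cite{Montgomery} predicts the far stronger bound
\begin{equation}
\label{montgomery}
\psi(x)\ll\sqrt{x}(\log\log\log x)^2.
\end{equation}

In this note we prove Chebyshev's third statement for all convex $f$, and we determine exactly when \eqref{series} converges for such $f$ (Theorem \ref{convex}). We also prove it for all decreasing $f$, however irregular, for which $\sqrt{x}f(x)=c+o((\log x)^{-4})$ (Theorem \ref{rate}). For general decreasing $f$, convergence forces $f(x)=o(\log x/\sqrt{x})$, but the heuristic \eqref{bias} is wrong. We construct a smooth decreasing $f$ with $\sqrt{x}f(x)\to\infty$ such that $S_f(x)$ converges outside a set of finite logarithmic measure (Theorem \ref{counter}).\\

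We are not able to remove the exceptional set, so we do not settle the statement in full. What we show is that it can be removed if and only if DRH holds (Corollary \ref{equivalence}). Thus exactly one of Chebyshev's third statement and DRH is true, and \eqref{montgomery} would make Chebyshev's the false one. Our tools are the mean square method of Cram\'er \cite{Cramer} and the almost periodicity argument of Ingham \cite{Ingham}.

\section{Preliminaries}

We use the following theorem. It was established by a formal proof in Lean \cite{Alpoge}, and a written account is given in \cite{Liu}. Remark \ref{independent} explains which of our results do not depend on it.

\begin{theorem}[Alp\"oge, with Claude]
\label{grh}
Every zero of a Dirichlet $L$-function in the strip $0<\re(s)<1$ has real part $1/2$.
\end{theorem}

We write $\rho=1/2+i\gamma$ for the nontrivial zeros of $L(s)$, and we always count them with multiplicity. They are symmetric under $\gamma\mapsto-\gamma$, and $\gamma\neq0$ because $L(1/2)=1-3^{-1/2}+5^{-1/2}-\cdots>0$. If $N(T)$ is the number of zeros with $0<\gamma\leq T$, then
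\begin{equation}
\label{count}
N(T)\sim\frac{T}{2\pi}\log T,\qquad N(T+1)-N(T)\ll\log(T+2).
\end{equation}
For $x,T\geq2$ we have the explicit formula
\begin{equation}
\label{explicit}
\psi(x)=-\sum_{|\gamma|\leq T}\frac{x^\rho}{\rho}+O\left(\log x+\frac{x(\log xT)^2}{T}\right).
\end{equation}
For these facts see \cite[Chapters 10, 12 and 14]{MV}. Integrating \eqref{explicit} and letting $T\to\infty$, we get
\begin{equation}
\label{integrated}
\int_2^x\psi(u)\,du=-\sum_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}+O(x\log x),\qquad \int_2^x\frac{\psi(u)}{u^{3/2}}\,du\ll1+\sum_\rho\frac1{|\gamma\rho|}\ll1.
\end{equation}

We now pass from $\psi$ to $D$. Let $\theta(x)=\sum_{p\leq x}\chi(p)\log p$. The prime number theorem, applied to the squares of primes, gives $\theta(x)=\psi(x)-\sqrt{x}+O(\sqrt{x}/\log x)$. Hence $\int_2^x\theta(u)\,du\ll x^{3/2}$ by \eqref{integrated}. In the identity
$$-D(x)=\frac{\theta(x)}{\log x}+\int_2^x\frac{\theta(u)}{u(\log u)^2}\,du,$$
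an integration by parts therefore bounds the integral by $O(\sqrt{x}/(\log x)^2)$. It follows that
\begin{equation}
\label{D-psi}
D(x)\log x=\sqrt{x}-\psi(x)+O\left(\frac{\sqrt{x}}{\log x}\right).
\end{equation}
Put $E(t)=te^{-t/2}D(e^t)$. From \eqref{explicit} and \eqref{D-psi}, for $t\geq1$ and $T\geq2$,
\begin{equation}
\label{E}
E(t)=1+\sum_{|\gamma|\leq T}\frac{e^{i\gamma t}}{\rho}+O\left(\frac1t+\frac{e^{t/2}(t+\log T)^2}{T}\right).
\end{equation}

The three lemmas of this section are of a classical kind, and we include proofs of the precise forms that we need. The first is Cram\'er's mean square estimate \cite{Cramer}.

\begin{lemma}
\label{cramer}
Let $c_\rho$ be complex numbers, all but finitely many of them zero. Then, uniformly for real $a$,
\begin{equation}
\label{cramer1}
\int_a^{a+1}\Big|\sum_\rho c_\rho e^{i\gamma t}\Big|^2dt\ll\sum_\rho|c_\rho|^2\log(|\gamma|+2).
\end{equation}
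In particular, uniformly for $a\geq1$,
\begin{equation}
\label{cramer2}
\int_a^{a+1}E(t)^2\,dt\ll1.
\end{equation}
\end{lemma}

\begin{proof}
We majorize the indicator function of $[a,a+1]$ by $e^{1-(t-a)^2}$ and expand the square. The left side of \eqref{cramer1} is then
$$\ll\sum_{\rho,\rho'}|c_\rho c_{\rho'}|e^{-(\gamma-\gamma')^2/4}\leq\sum_\rho|c_\rho|^2\sum_{\rho'}e^{-(\gamma-\gamma')^2/4}.$$
The inner sum is $O(\log(|\gamma|+2))$ by \eqref{count}. For \eqref{cramer2}, we apply this to the sum in \eqref{E} and let $T\to\infty$.
\end{proof}

The second says that the race between the two residue classes is tied at least once in every long enough interval on the logarithmic scale. The method is Ingham's \cite{Ingham}; see also Kaczorowski \cite{Kaczorowski}.

\begin{lemma}
\label{ties}
There exist a constant $C$ and primes $11\leq q_1<q_2<\cdots$ such that, for all $j$,
\begin{equation}
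D(q_j)=0\qquad\text{and}\qquad 2q_j\leq q_{j+1}\leq Cq_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(u)=\max(0,1-|u|)$, whose Fourier transform is $K(\xi)=(2\sin(\xi/2)/\xi)^2$. For $0<h\leq1/2$ define
$$G_h(t)=1+\sum_\rho K(\gamma h)\frac{e^{i\gamma t}}{\rho}=1+\sum_{\gamma>0}K(\gamma h)\frac{\cos\gamma t+2\gamma\sin\gamma t}{1/4+\gamma^2}.$$
The series converges absolutely, so $G_h$ is almost periodic in the sense of Bohr. Averaging \eqref{E} and letting $T\to\infty$, we get for $t\geq2$
\begin{equation}
\label{average}
\int_{-1}^1k(u)E(t+hu)\,du=G_h(t)+O(1/t).
\end{equation}

Let $w(\xi)=K(\xi)\sin\xi/\xi$. Uniformly in $h$,
$$G_h(\pm h)=\pm2h\sum_{\gamma>0}w(\gamma h)+O(1)=\mp2\int_0^\infty hN(\xi/h)w'(\xi)\,d\xi+O(1).$$
By \eqref{count}, the ratio $hN(\xi/h)/\log(1/h)$ is $O(\xi\log(\xi+2))$ and tends to $\xi/2\pi$ as $h\to0$. Moreover $w'(\xi)\ll(1+\xi)^{-3}$, and Fourier inversion gives
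$$-\int_0^\infty\xi w'(\xi)\,d\xi=\int_0^\infty w(\xi)\,d\xi=\frac\pi2\int_{-1}^1k(u)\,du=\frac\pi2.$$
By dominated convergence, $G_h(\pm h)\sim\pm\frac12\log(1/h)$ as $h\to0$. We fix $h$ so that $G_h(-h)<-2$ and $G_h(h)>2$.

By almost periodicity there is $\lambda>0$ such that every interval of length $\lambda$ contains a number $\tau$ with $|G_h(t+\tau)-G_h(t)|<1$ for all $t$. If such a $\tau$ is large, then \eqref{average} at $t=\tau\pm h$ shows that $E$ takes both signs on $[\tau-1,\tau+1]$. Hence $D$ takes both signs on $[x,e^{\lambda+2}x]$ for every large $x$. Since $D$ moves by steps $\pm1$ at the odd primes, it vanishes at some prime in this interval. We choose the $q_j$ one after another, with $C=2e^{\lambda+2}$.
\end{proof}

We fix the primes $q_j$ for the rest of the paper. The third lemma says that a single integration removes all sign changes of $D$ from some point on. For the analogous property of $\pi(x)-\mathrm{li}(x)$, see Johnston \cite{Johnston}.

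\begin{lemma}
\label{positive}
Let $D_1(x)=\int_3^xD(u)\,du$. For all large $x$,
\begin{equation}
\frac1{15}\,\frac{x^{3/2}}{\log x}\leq D_1(x)\leq\frac{19}{15}\,\frac{x^{3/2}}{\log x}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{integrated} and \eqref{D-psi},
$$\int_3^xD(u)\log u\,du=\frac23x^{3/2}+\sum_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}+O\left(\frac{x^{3/2}}{\log x}\right).$$
We remove the logarithm by an integration by parts, and use $|\rho+1|\geq|\rho|$. This gives
$$\left|\frac{D_1(x)\log x}{x^{3/2}}-\frac23\right|\leq B+o(1),\qquad B=\sum_\rho\frac1{|\rho|^2}.$$
It remains to check that $B<3/5$. By the Hadamard factorization \cite[Chapter 10]{MV}, the logarithmic derivative of $(4/\pi)^{(s+1)/2}\Gamma(\frac{s+1}2)L(s)$ at $s=1$ equals $\sum_\rho\re\frac1{1-\rho}=B/2$. Thus
$$B=\log\frac4\pi-C_0+2\frac{L'(1)}{L(1)},$$
where $C_0$ is Euler's constant. We have $L(1)=\pi/4$ and
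$$L'(1)=\frac{\log3}3-\frac{\log5}5+\frac{\log7}7-\cdots<\frac{\log3}3.$$
Therefore $B<0.2416-0.5772+0.9326<3/5$.
\end{proof}

\section{Chebyshev's assertion and related works}

We study the following statement from \cite{Chebyshev}.

\begin{assertion}[Chebyshev]
\label{cheb}
Let $f$ be a decreasing function such that $\sqrt{x}f(x)$ tends to a limit in $(0,+\infty]$. Then the series \eqref{series} diverges.
\end{assertion}

The earlier results that we know treat particular weights. For $f(x)=x^{-1/2}$ the divergence is classical, and Abel's test extends it to the case where $\sqrt{x}f(x)$ is monotonic. For $f(x)=x^{-1/2}$, Aoki and Koyama \cite{AK} deduced from DRH that $S_f(x)-\frac12\log\log x$ converges. Sheth \cite{Sheth} obtained the same conclusion from the Riemann hypothesis, outside a set of finite logarithmic measure. Variants of \eqref{second} with other weights are studied by Platt and Trudgian \cite{PT} and by Suzuki \cite{Suzuki}.\\

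If $f$ is locally absolutely continuous on $[3,\infty)$, then partial summation gives
\begin{equation}
\label{abel}
S_f(x)=f(x)D(x)-\int_3^xD(u)f'(u)\,du.
\end{equation}
The known bounds for $D$ do not control the first term. Kim and Murty \cite{KM} deal with a boundary term of this kind, for sums attached to elliptic curves, by passing to a geometrically growing sequence on which it is negligible. We use the same device with the sequence $q_j$, on which the term vanishes. We begin with two cases in which Assertion \ref{cheb} is true.

\begin{theorem}
\label{convex}
Let $f$ be a convex decreasing function. The series \eqref{series} converges if and only if
\begin{equation}
\label{criterion}
\int_3^\infty\frac{f(u)}{\sqrt{u}\log u}\,du<\infty\qquad\text{and}\qquad f(x)D(x)\to0.
\end{equation}
In particular, Assertion \ref{cheb} holds for convex $f$.
\end{theorem}

\begin{proof}
If $f$ does not tend to $0$, then both the series and the integral diverge. So we assume that $f(x)\to0$. Let $m=-f'$, where $f'$ is the right derivative. On $[3,\infty)$ the function $m$ is right continuous and non-increasing, and it tends to $0$. Hence $m(u)=\nu((u,\infty))$ for a finite positive measure $\nu$ on $(3,\infty)$. By \eqref{abel} and Fubini's theorem,
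\begin{equation}
\label{mixture}
S_f(x)=f(x)D(x)+\int D_1(\min(v,x))\,d\nu(v).
\end{equation}
Let $W(v)=\int_3^v\sqrt{u}\,du/\log u$. By Lemma \ref{positive}, there are positive constants $c_1,c_2,c_3$ with
\begin{equation}
\label{compare}
c_1W(v)-c_3\leq D_1(v)\leq c_2W(v)+c_3\qquad(v\geq3).
\end{equation}
Interchanging the order of integration, we also have
$$\int W\,d\nu=\int_3^\infty m(v)\frac{\sqrt v}{\log v}\,dv,\qquad\int_3^\infty\frac{f(u)}{\sqrt u\log u}\,du=\int_3^\infty m(v)\int_3^v\frac{du}{\sqrt u\log u}\,dv.$$
The innermost integral is asymptotic to $2\sqrt v/\log v$. So $\int W\,d\nu$ is finite exactly when the integral in \eqref{criterion} is finite.

If $\int W\,d\nu=\infty$, then \eqref{mixture}, \eqref{compare} and monotone convergence give $S_f(q_j)\to+\infty$. If $\int W\,d\nu<\infty$, then the integral in \eqref{mixture} has a finite limit by dominated convergence. In that case $S_f(x)$ converges if and only if $f(x)D(x)$ does, and the limit of $f(x)D(x)$ can only be $0$ because $D(q_j)=0$.
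\end{proof}

In the next theorem no smoothness is assumed, so the decrease of $f$ may be concentrated at points where $D$ is exceptionally small. Lemma \ref{cramer} will show that there are too few such points to cancel the bias.

\begin{theorem}
\label{rate}
Let $f$ be a decreasing function with $\sqrt{x}f(x)=c+o((\log x)^{-4})$ for some $c>0$. Then
\begin{equation}
S_f(q_j)\sim\frac c2\log\log q_j\qquad\text{as }j\to\infty.
\end{equation}
In particular, the series \eqref{series} diverges.
\end{theorem}

\begin{proof}
We may replace $f$ by the function that interpolates it linearly between consecutive integers, since this preserves both the series and the hypothesis. Put $g(t)=e^{t/2}f(e^t)$ and
$$m(t)=-e^{3t/2}f'(e^t)=\tfrac12g(t)-g'(t)\geq0.$$
Let $Y=\log q_j$. Since $D(u)=0$ for $u<3$, formula \eqref{abel} becomes
$$S_f(q_j)=\int_1^YE(t)m(t)\,\frac{dt}t.$$
We have $\int_1^Ye^{i\gamma t}\,dt/t\ll1/|\gamma|$, so \eqref{E} with $T\to\infty$ gives $\int_1^YE(t)\,dt/t=\log Y+O(1)$. Set $v(t)=m(t)-c/2$ for $t\leq Y$, and $v(t)=0$ for $t>Y$. It is then enough to prove that, uniformly in $Y$,
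\begin{equation}
\label{goal}
\int_n^{n+1}\frac ntE(t)v(t)\,dt\to0\qquad\text{as }n\to\infty.
\end{equation}

Let $\delta=n^{-5}+\sup_{t\geq n}|g(t)-c|$, so that $\delta=o(n^{-4})$. We take the integer $n$ so large that $\delta\leq1$. For every interval $J\subset I=[n,n+1]$,
\begin{equation}
\label{v}
\int_Jv(t)\,dt\ll\delta,\qquad\int_J|v(t)|\,dt\ll|J|+\delta.
\end{equation}
The first bound holds because $m-c/2=\frac12(g-c)-(g-c)'$. The second follows from the first because $v\geq-c/2$.

Let $F$ be continuously differentiable on $I$, and let $\|\cdot\|$ denote the norm of $L^2(I)$. We estimate $\int_IFv$ in two ways. Since $\max_I|F|\leq\|F\|+\|F'\|$, integration by parts and the first bound in \eqref{v} give
\begin{equation}
\label{low}
\int_IF(t)v(t)\,dt\ll\delta\,(\|F\|+\|F'\|).
\end{equation}
Next, we divide $I$ into $R=\lceil1/\delta\rceil$ equal intervals $J$. As in Gallagher's proof of the large sieve \cite{Gallagher}, we use the inequality $\max_J|F|^2\leq R\int_J|F|^2+2\int_J|FF'|$. Together with the second bound in \eqref{v} and the Cauchy--Schwarz inequality, it gives
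\begin{equation}
\label{high}
\begin{aligned}
\int_IF(t)v(t)\,dt&\ll\delta\sum_J\max_J|F|\leq\delta R^{1/2}\big(R\|F\|^2+2\|F\|\,\|F'\|\big)^{1/2}\\
&\ll\|F\|+\big(\delta\,\|F\|\,\|F'\|\big)^{1/2}.
\end{aligned}
\end{equation}

We apply \eqref{E} with $T=4^n$ and split the zeros dyadically. For $t\in I$,
$$\frac ntE(t)=\frac nt+\sum_{k=1}^{2n}F_k(t)+O\left(\frac1n\right),\qquad F_k(t)=\frac nt\sum_{2^{k-1}<|\gamma|\leq2^k}\frac{e^{i\gamma t}}\rho,$$
where for $k=1$ the sum is taken over all $|\gamma|\leq2$. By \eqref{count} and \eqref{cramer1},
$$\|F_k\|\ll k2^{-k/2},\qquad\|F_k'\|\ll k2^{k/2}.$$
We use \eqref{low} if $2^k\leq1/\delta$, and \eqref{high} if $2^k>1/\delta$. In both cases $\int_IF_kv\ll k\delta^{1/2}$. The term $n/t$ contributes $O(\delta)$ by \eqref{low}, and the error term contributes $O(1/n)$ by \eqref{v}. Thus the integral in \eqref{goal} is $O(n^2\delta^{1/2}+1/n)$, which tends to $0$.
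\end{proof}

We turn to arbitrary decreasing functions. Let $M(x)=\max_{y\leq x}|D(y)|$. The argument of Kronecker's lemma gives a necessary condition for convergence.

\begin{lemma}
\label{kronecker}
If $f$ is decreasing and \eqref{series} converges, then $f(x)M(x)\to0$. Consequently,
\begin{equation}
\label{universal}
f(x)=o\left(\frac{\log x}{\sqrt x}\right).
\end{equation}
\end{lemma}

\begin{proof}
The terms of the series tend to $0$, so $f(x)\to0$. Given $\epsilon>0$, choose $x_0$ such that $|S_f(y)-S_f(x_0)|\leq\epsilon$ for all $y\geq x_0$. Since $1/f$ is non-decreasing, partial summation gives $|D(y)-D(x_0)|\leq2\epsilon/f(y)$ for these $y$. Hence $f(x)M(x)\leq f(x)M(x_0)+2\epsilon$ for $x\geq x_0$, which proves the first claim. For the second, Lemma \ref{positive} gives $M(x)\geq D_1(x)/x\gg\sqrt x/\log x$.
\end{proof}

In the other direction, the bias \eqref{bias} disappears if essentially all of the decrease of $f$ takes place while the race is tied.

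\begin{lemma}
\label{construction}
Let $a_1\geq a_2\geq\cdots$ be positive numbers, and let $\ell=-\sum_p\chi(p)p^{-2}$. There is a positive $C^\infty$ function $f$ on $[2,\infty)$, with $f'<0$, such that for $j\geq2$ and $q_j\leq x\leq q_{j+1}$,
\begin{equation}
a_j\leq f(x)\leq a_{j-1}+x^{-2}\qquad\text{and}\qquad S_f(x)=\ell+a_jD(x)+O(1/x).
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth non-increasing function $f_0$ that equals $a_1$ on $[2,q_2]$ and equals $a_j$ on $[q_j+1,q_{j+1}]$ for each $j\geq2$. The primes up to $q_2$ contribute $a_1D(q_2)=0$ to $S_{f_0}$. For $i\geq2$, the primes in $(q_i,q_{i+1}]$ contribute $a_i(D(q_{i+1})-D(q_i))=0$. Thus $S_{f_0}(x)=a_jD(x)$ on $[q_j,q_{j+1}]$, and we take $f(x)=f_0(x)+x^{-2}$.
\end{proof}

Together with Cram\'er's estimate, this refutes Assertion \ref{cheb} for several notions of convergence weaker than the ordinary one. Among them is summation with the weights $e^{-cp}$ that Chebyshev used in \eqref{second}.

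\begin{theorem}
\label{counter}
Let $0<\alpha<1$. There are a smooth, strictly decreasing function $f$ with $f(x)\asymp x^{-1/2}(\log x)^\alpha$, and a real number $\ell$, such that
\begin{equation}
\label{meansquare}
\frac1X\int_2^X|S_f(x)-\ell|^2\,dx\ll(\log X)^{2\alpha-2}
\end{equation}
and
\begin{equation}
\label{abelsum}
\lim_{c\to0^+}\Big(-\sum_p\chi(p)f(p)e^{-cp}\Big)=\ell.
\end{equation}
If $\alpha<1/2$, then $S_f(x)\to\ell$ as $x\to\infty$ outside a set $\mathcal B$ with $\int_{\mathcal B}dx/x<\infty$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{construction} with $a_j=q_j^{-1/2}(\log q_j)^\alpha$, which decreases because $q_1>e^2$. Since the ratios $q_{j+1}/q_j$ are bounded, we have $f(x)\asymp x^{-1/2}(\log x)^\alpha$, and for large $t$
$$S_f(e^t)-\ell\ll t^{\alpha-1}|E(t)|+e^{-t}.$$
By \eqref{cramer2},
\begin{equation}
\label{unit}
\int_n^{n+1}|S_f(e^t)-\ell|^2\,dt\ll n^{2\alpha-2}\qquad(n\geq1).
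\end{equation}
Multiplying by $e^n$ and summing over $n\leq\log X$, we obtain \eqref{meansquare}. In particular $\int_2^X|S_f(x)-\ell|\,dx=o(X)$. The expression in \eqref{abelsum} equals $c\int_2^\infty S_f(x)e^{-cx}\,dx$, so \eqref{abelsum} follows on integrating by parts.

If $\alpha<1/2$, choose $\eta>0$ with $\alpha+\eta<1/2$. Let $\mathcal B$ be the set of $x\geq3$ for which $|S_f(x)-\ell|>(\log x)^{-\eta}$. By \eqref{unit}, we have $\int_{\mathcal B}dx/x\ll\sum_nn^{2\alpha+2\eta-2}<\infty$.
\end{proof}

For ordinary convergence, the same construction shows that Lemma \ref{kronecker} is the only restriction on the size of $f$.

\begin{theorem}
\label{main}
Let $\varphi$ be a positive non-decreasing function on $[2,\infty)$ with $\varphi(2x)\ll\varphi(x)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $D(x)=o(\varphi(x))$.
\item[(ii)] The series \eqref{series} converges for some decreasing $f$ with $\liminf_{x\to\infty}\varphi(x)f(x)>0$.
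\item[(iii)] The series \eqref{series} converges for some smooth, strictly decreasing $f$ with $\varphi(x)f(x)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{kronecker}. Assume (i). Since $|D(x)|\geq1$ for arbitrarily large $x$, we have $\varphi(x)\to\infty$, and so $M(x)=o(\varphi(x))$. Put $M_j=M(q_{j+1})$. From $q_{j+1}\leq Cq_j$ and the doubling condition on $\varphi$, we get $M_j=o(\varphi(q_j))$. The numbers
$$a_j=\big(M_j\,\varphi(q_j)\big)^{-1/2}$$
are non-increasing, and they satisfy $a_j\varphi(q_j)\to\infty$ and $a_jM_j\to0$. Let $f$ be the function given by Lemma \ref{construction}. For $q_j\leq x\leq q_{j+1}$ we have
$$\varphi(x)f(x)\geq a_j\varphi(q_j),\qquad|S_f(x)-\ell|\leq a_jM_j+O(1/x).$$
This proves (iii).
\end{proof}

\begin{cor}
\label{equivalence}
Assertion \ref{cheb} is false if and only if the Euler product \eqref{product} tends to a nonzero limit.
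\end{cor}

\begin{proof}
By Theorem \ref{main} with $\varphi(x)=\sqrt x$, Assertion \ref{cheb} is false if and only if $D(x)=o(\sqrt x)$. In view of \eqref{D-psi}, this is Conrad's criterion \cite{Conrad} for the convergence of $P(x)$. We recall the short proof. Expanding the logarithm,
$$\log P(x)=\sum_{2\leq n\leq x}\frac{\chi(n)\Lambda(n)}{\sqrt n\log n}+\frac12\sum_{\sqrt x<p\leq x}\frac1p+o(1).$$
The second sum tends to $\log2$. The first sum equals
$$\frac{\psi(x)}{\sqrt x\log x}+\int_2^x\frac{\psi(u)}{u^{3/2}}\left(\frac1{2\log u}+\frac1{(\log u)^2}\right)du,$$
and the integral converges as $x\to\infty$ by \eqref{integrated} and Dirichlet's test. Using \eqref{D-psi}, we obtain
\begin{equation}
\log P(x)=A-\frac{D(x)}{\sqrt x}+o(1)
\end{equation}
for some constant $A$. Since $D(q_j)=0$, the right side converges if and only if $D(x)=o(\sqrt x)$.
\end{proof}

\section{Concluding remarks}

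Theorem \ref{main} turns every estimate for $D(x)$ into a statement about the threshold that should replace $x^{-1/2}$ in Chebyshev's assertion. Hardy and Littlewood \cite{HL} proved that $D(x)=\Omega(\sqrt x\log\log\log x/\log x)$. Hence \eqref{series} diverges for every decreasing $f$ with
$$f(x)\gg\frac{\log x}{\sqrt x\,\log\log\log x}.$$
If the conjectured bound \eqref{montgomery} holds, then for each $\epsilon>0$ the series converges for some smooth decreasing $f$ with
$$f(x)\gg\frac{\log x}{\sqrt x\,(\log\log\log x)^{2+\epsilon}}.$$
So we expect that Chebyshev's threshold is too small by a factor $(\log x)^{1-o(1)}$, and that the power of $\log x$ in \eqref{universal} cannot be lowered.

\begin{remark}
\label{literal}
The letter can also be read as claiming that $\sqrt xf(x)\to0$ whenever $f$ is decreasing and \eqref{series} converges. This is stronger than Assertion \ref{cheb}, so it too contradicts DRH. It is false if and only if
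\begin{equation}
\label{liminf}
\liminf_{x\to\infty}M(x)/\sqrt x=0.
\end{equation}
Indeed, a counterexample implies \eqref{liminf} by Lemma \ref{kronecker}. Conversely, if \eqref{liminf} holds, choose $3\leq X_1<X_2<\cdots$ with $\sum_kM(X_k)/\sqrt{X_k}<\infty$, and let $f(x)=\sum_{X_k\geq x}X_k^{-1/2}$. Then $\sqrt{X_k}f(X_k)\geq1$, while $S_f(x)=\sum_kX_k^{-1/2}D(\min(x,X_k))$ converges by dominated convergence. We cannot prove \eqref{liminf}.
\end{remark}

\begin{remark}
\label{independent}
Theorem \ref{grh} is not needed for Corollary \ref{equivalence}, nor for the cases of Assertion \ref{cheb} proved in Theorems \ref{convex} and \ref{rate}. A counterexample to the assertion gives $D(x)=o(\sqrt x)$ by the first part of Lemma \ref{kronecker}, whose proof is elementary. The series $\sum_p\chi(p)p^{-s}$ then converges for $\re(s)>1/2$, and the Riemann hypothesis for $L(s)$ follows. The convergence of $P(x)$ to a nonzero limit implies it as well \cite{Conrad}. We do use Theorem \ref{grh} for the criterion \eqref{criterion}, for the asymptotic formula in Theorem \ref{rate}, for \eqref{universal}, and for Theorems \ref{counter} and \ref{main}.
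\end{remark}

The counterexamples provided by DRH have $\sqrt xf(x)\to\infty$, and their construction relies on the freedom to keep $f$ nearly constant from one $q_j$ to the next. This freedom is lost when $\sqrt xf(x)$ has a finite positive limit. Theorems \ref{convex} and \ref{rate} lead us to expect that this part of Chebyshev's assertion survives.

\begin{conj}
If $f$ is a decreasing function with $f(x)\sim x^{-1/2}$, then the series \eqref{series} diverges.
\end{conj}

\end{document}
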